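\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathcal K}
\newcommand{\JJ}{\mathcal J}
\newcommand{\id}{\mathrm{id}}
\newcommand{\what}{\widehat}
\newcommand{\ddual}{\what{\what\delta}}
\newcommand{\pann}{{}^\perp}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\ind}{Ind}
\newcommand{\clspn}{\operatorname{\overline{span}}}

\begin{document}

\title{Exotic coactions and Fell absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46L05}
\keywords{coaction, crossed-product duality, Fourier-Stieltjes algebra, Fell absorption}

\begin{abstract}
A large ideal $E$ of the Fourier-Stieltjes algebra of a locally compact group selects a quotient of every coaction of the group. Kaliszewski, Landstad, and Quigg proved that a coaction satisfies $E$-crossed product duality exactly when it is the quotient of its maximalization selected by $E$. We give a short proof from the definitions. The ideals in the statement are kernels of Hilbert space representations, and one application of Fell's absorption trick compares them. The proof needs no cocycles, Morita equivalences, or normalizations, and $E$ may be any weak* closed translation-invariant subspace.
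\end{abstract}

\maketitle

\section{Introduction}\label{intro}

When a locally compact group $G$ coacts on a $C^*$-algebra $A$, two successive crossed products nearly lead back to $A$: there is a canonical surjection
\[
\Phi:A\rtimes_\delta G\rtimes_{\what\delta}G\to A\otimes\KK,
\qquad \KK=\KK(L^2(G)).
\]
For nonamenable $G$ this map can have a kernel. How is that kernel to be read off from the coaction $\delta$? It is zero for the \emph{maximal} coactions, and for the \emph{normal} ones it is the kernel of the regular representation. In general $(A,\delta)$ is a quotient $\psi:(A^m,\delta^m)\to(A,\delta)$ of a maximal coaction with the same crossed product \cite{ekq}, and one would like to describe $\ker\Phi$ in terms of $\ker\psi$.

Prompted by the exotic group algebras of Brown and Guentner \cite{BG}, Kaliszewski, Landstad, and Quigg \cite{graded,exotic} attach to each ``large'' ideal $E$ of the Fourier-Stieltjes algebra $B(G)$ the ideal $\JJ_\delta(E)$ of elements of $A$ annihilated by $E$. Their main result \cite[Theorem~4.6]{exotic} is that
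\begin{equation}\label{goal}
\ker\Phi=\JJ_{\ddual}(E)
\quad\Longleftrightarrow\quad
\ker\psi=\JJ_{\delta^m}(E).
\end{equation}
The purpose of this note is to give a simpler proof.

The original argument transports the double dual coaction to $A^m\otimes\KK$. An equivariance theorem of Echterhoff, Kaliszewski, and Quigg \cite[Lemmas~3.6 and~3.8]{ekq} identifies the result as a cocycle perturbation of the stabilization of $\delta^m$. (That such a perturbation is a coaction is checked by means of Morita equivalence \cite[Proposition~2.2]{exotic}.) One then shows that cocycles do not affect $\JJ(E)$, and removes the stabilization using exactness of $\KK$. Buss and Echterhoff \cite[Theorem~5.1]{BusEch} independently obtained the implication from right to left, through their theory of generalized fixed-point algebras. An approach to \eqref{goal} by Morita equivalence of coactions is discussed in \cite[Section~6]{functors}, and the equivariance theorem remains the starting point of the recent account of exotic duality in \cite[Sections~2--3]{Fischer}.

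We never put a coaction on $A^m\otimes\KK$. Instead we use two operations on a representation $\pi$ of $A$:
\[
\pi*u=(\pi\otimes u)\circ\delta
\quad\text{and}\quad
\ind\pi=(\pi\otimes\id)\circ\Phi,
\]
where $u$ is a unitary representation of $G$. The first produces the ideals $\JJ(E)$ as kernels, and the second preserves and detects equality of kernels. Thus \eqref{goal} comes down to the fact that the two operations commute up to unitary equivalence,
\begin{equation}\label{commute}
(\ind\pi)*u\cong\ind(\pi*u),
\end{equation}
and this is verified by writing down the intertwiner.

The ingredients have a history. The intertwiner is the unitary of Fell's absorption principle \cite{Fell}. The closest earlier computation is in the proof of \cite[Proposition~2.2]{ekq}, which contains a multiplier-algebra form of \eqref{commute}; see Remark~\ref{credit}. Nilsen \cite{Nilsen} studied ideals through the kernels of the representations $\pi*\lambda$, and $\ind$ is induction via the Katayama bimodule of \cite[Definition~4.1]{KQ}. From \cite{exotic} we keep the idea of identifying the double crossed products of $A$ and $A^m$. Our contribution is the reduction of the whole theorem to \eqref{commute}.

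Section~\ref{prelim} fixes the definitions. In Section~\ref{products} we realize $\JJ(E)$ as the kernel of a representation. In Section~\ref{duality} we prove \eqref{goal} and \eqref{commute}, and deduce duality for $E$-crossed products. No result of \cite{exotic} is assumed.

\section{Preliminaries}\label{prelim}

Our conventions for coactions are those of \cite[Appendix~A]{EKQR}. The group $G$ is an arbitrary locally compact group, and tensor products of $C^*$-algebras are minimal. Representations are nondegenerate, and nondegenerate homomorphisms are extended to multiplier algebras without change of notation. We identify unitary representations of $G$ with representations of $C^*(G)$, and $B(G)$ with $C^*(G)^*$. For $s\in G$, $g\in C_0(G)$, and $\xi\in L^2(G)$, put
\begin{gather*}
(\lambda_s\xi)(t)=\xi(s^{-1}t),\qquad
(M_g\xi)(t)=g(t)\xi(t),\\
(\rho_s\xi)(t)=\Delta(s)^{1/2}\xi(ts).
\end{gather*}

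A \emph{coaction} $(A,\delta)$ is an injective nondegenerate homomorphism $\delta:A\to M(A\otimes C^*(G))$ such that
\begin{gather*}
(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta,\\
\clspn\,\delta(A)(1\otimes C^*(G))=A\otimes C^*(G),
\end{gather*}
where $\delta_G(s)=s\otimes s$. The formula $f\cdot a=(\id\otimes f)(\delta(a))$ makes $A$ a unital $B(G)$-module. For an action $(B,\alpha)$, the \emph{dual coaction} $\what\alpha$ on the full crossed product $B\rtimes_\alpha G$ is given by
\[
\what\alpha(i_B(b))=i_B(b)\otimes1,\qquad \what\alpha(i_G(s))=i_G(s)\otimes s.
\]

The \emph{crossed product} $A\rtimes_\delta G$ is the closed span in $M(A\otimes\KK)$ of the products $j_A(a)j_G(g)$, where
\[
j_A(a)=(\id\otimes\lambda)(\delta(a)),\qquad j_G(g)=1\otimes M_g.
\]
It carries the \emph{dual action} $\what\delta=\ad(1\otimes\rho)$. The \emph{canonical surjection} $\Phi$ is the integrated form of the covariant pair consisting of the inclusion $A\rtimes_\delta G\subset M(A\otimes\KK)$ and $1\otimes\rho$. As in \cite[Corollary~2.6]{Nilsen}, its range is $\clspn\,j_A(A)(1\otimes\KK)=A\otimes\KK$, because the operators $M_g\rho(c)$ with $g\in C_0(G)$ and $c\in C^*(G)$ densely span $\KK$. The coaction is \emph{maximal} if $\Phi$ is injective.

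Let $\psi:(B,\varepsilon)\to(A,\delta)$ be a surjection that is equivariant, meaning that $\delta\circ\psi=(\psi\otimes\id)\circ\varepsilon$. Then $\psi\otimes\id_\KK$ sends $j_B(b)j_G(g)$ to $j_A(\psi(b))j_G(g)$, and so restricts to a surjection
\[
\psi\times G:B\rtimes_\varepsilon G\to A\rtimes_\delta G
\]
that intertwines the dual actions. If $\varepsilon$ is maximal and $\psi\times G$ is an isomorphism, then $\psi$ is called a \emph{maximalization} \cite[Definition~3.1]{ekq}. Maximalizations exist and are unique up to isomorphism \cite[Theorem~3.3]{ekq}, but our proofs use only the definition.

Finally, let $\pi$ and $\tau$ be representations of $C^*$-algebras $A$ and $C$, and let $x\in M(A\otimes C)$. For a \emph{coefficient} $f=\langle\tau(\cdot)\xi,\eta\rangle$ of $\tau$ we have
\[
\bigl\langle(\pi\otimes\tau)(x)(h\otimes\xi),h'\otimes\eta\bigr\rangle
=\bigl\langle\pi\bigl((\id\otimes f)(x)\bigr)h,h'\bigr\rangle .
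\]
Letting $f$ run through the coefficients of $\tau$, we obtain
\begin{equation}\label{slice}
(\pi\otimes\tau)(x)=0
\quad\Longleftrightarrow\quad
\pi\bigl((\id\otimes f)(x)\bigr)=0\text{ for all such }f.
\end{equation}

\section{Products of representations}\label{products}

Throughout this section $(A,\delta)$ is a coaction, and $E$ is a weak* closed subspace of $B(G)$ that is \emph{$G$-invariant}, i.e., stable under left and right translations. Such an $E$ is a \emph{large ideal} if it is also an ideal and contains $B_r(G)=C^*_r(G)^*$. As in \cite[Definition~3.2]{exotic}, put
\[
\JJ_\delta(E)=\{a\in A:E\cdot a=\{0\}\}.
\]

\begin{defn}
The \emph{product} of a representation $\pi$ of $A$ and a unitary representation $u$ of $G$ is the representation
\[
\pi*u=(\pi\otimes u)\circ\delta
\]
of $A$.
\end{defn}

\begin{ex}
For the coaction $(C^*(G),\delta_G)$ this is the usual tensor product, $(u*v)_s=u_s\otimes v_s$. More generally, for a dual coaction $\what\alpha$ and a covariant representation $(\mu,U)$ of $(B,\alpha)$,
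\begin{equation}\label{dual}
(\mu\times U)*u=(\mu\otimes1)\times(U*u).
\end{equation}
\end{ex}

Applying $\pi\otimes u\otimes v$ to the coaction identity gives
\begin{equation}\label{assoc}
(\pi*u)*v=\pi*(u*v).
\end{equation}

The preannihilator $\pann E\subset C^*(G)$ is closed and stable under multiplication by $G$ on either side, so it is an ideal. Since $E$ is weak* closed, it is the dual of $C^*_E(G)=C^*(G)/\pann E$. Let $u_E$ be the universal representation of $C^*_E(G)$, viewed as a representation of $G$. Its coefficients lie in $E$ and include all states of $C^*_E(G)$, so they span $E$. We therefore have the following spatial form of \cite[Theorem~3.3]{exotic}.

\begin{lem}\label{J}
If $\pi$ is a faithful representation of $A$, then
\[
\JJ_\delta(E)=\ker(\pi*u_E).
\]
\end{lem}

\begin{proof}
Take $\tau=u_E$ and $x=\delta(a)$ in \eqref{slice}.
\end{proof}

\section{$E$-duality}\label{duality}

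The two properties to be compared are those of \cite[Definitions~3.7 and~4.3]{exotic}.

\begin{defn}
Let $\psi:(A^m,\delta^m)\to(A,\delta)$ be a maximalization. The coaction $(A,\delta)$ satisfies \emph{$E$-crossed product duality} if $\ker\Phi=\JJ_{\ddual}(E)$. It is \emph{$E$-determined from its maximalization} if $\ker\psi=\JJ_{\delta^m}(E)$.
\end{defn}

\begin{defn}
Given a coaction $(A,\delta)$ and a representation $\pi$ of $A$ on $H$, define a representation of $A\rtimes_\delta G\rtimes_{\what\delta}G$ on $H\otimes L^2(G)$ by
\begin{equation}\label{ind}
\ind\pi=(\pi\otimes\id)\circ\Phi
=(\pi\otimes\id)|_{A\rtimes_\delta G}\times(1\otimes\rho).
\end{equation}
\end{defn}

If $\pi$ is faithful then so is $\pi\otimes\id$, and hence $\ker\ind\pi=\ker\Phi$.

\begin{thm}[Kaliszewski--Landstad--Quigg]\label{main}
Let $E$ be a weak* closed $G$-invariant subspace of $B(G)$, for instance a large ideal. For any coaction $(A,\delta)$, the following are equivalent:
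\begin{enumerate}
\item $(A,\delta)$ satisfies $E$-crossed product duality;
\item $(A,\delta)$ is $E$-determined from its maximalization.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\psi:(A^m,\delta^m)\to(A,\delta)$ be a maximalization. Choose faithful representations $\pi$ of $A^m$ and $\sigma$ of $A$, and write $u=u_E$. By Lemma~\ref{J}, condition (2) says that
\begin{equation}\label{down}
\ker(\sigma\circ\psi)=\ker(\pi*u).
\end{equation}

The map $\psi\times G$ is an isomorphism of the dual actions. We use it to identify the two double crossed products, together with their dual coactions. Then $\ind(\sigma\circ\psi)=\ind\sigma$ by \eqref{ind}, so the canonical surjection $\Phi$ of $(A,\delta)$ satisfies
\[
\ker\Phi=\ker\ind(\sigma\circ\psi).
\]
Since $\delta^m$ is maximal, $\ind\pi$ is faithful. Lemma~\ref{J}, followed by Lemma~\ref{absorb} below, gives
\[
\JJ_{\ddual}(E)=\ker\bigl((\ind\pi)*u\bigr)=\ker\ind(\pi*u).
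\]
Thus condition (1) says that
\begin{equation}\label{up}
\ker\ind(\sigma\circ\psi)=\ker\ind(\pi*u).
\end{equation}
By Lemma~\ref{kernels} below, \eqref{down} and \eqref{up} are equivalent.
\end{proof}

It remains to supply the two properties of $\ind$ just used. Both hold for an arbitrary coaction $(A,\delta)$.

\begin{lem}\label{kernels}
For representations $\pi$ and $\sigma$ of $A$,
\[
\ker\pi\subset\ker\sigma
\quad\Longleftrightarrow\quad
\ker\ind\pi\subset\ker\ind\sigma.
\]
\end{lem}

\begin{proof}
The forward implication follows from \eqref{slice}, with $\tau$ the identity representation of $\KK$. For the converse, let $a\in\ker\pi$. Choose $0\ne k\in\KK$, and $d$ with $\Phi(d)=a\otimes k$. Then $(\ind\pi)(d)=0$, so $\sigma(a)\otimes k=(\ind\sigma)(d)=0$, and $\sigma(a)=0$.
\end{proof}

\begin{lem}\label{absorb}
Let $\pi$ be a representation of $A$ on $H$, and $u$ a unitary representation of $G$ on $V$. Then $(\ind\pi)*u$ and $\ind(\pi*u)$ are unitarily equivalent.
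\end{lem}

\begin{proof}
The two representations act on $H\otimes L^2(G)\otimes V$ and $H\otimes V\otimes L^2(G)$, respectively. By \eqref{ind}, \eqref{dual}, and \eqref{assoc}, they are the integrated forms of the covariant pairs with the following values:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &(\ind\pi)*u&\ind(\pi*u)\\ \hline
j_A(a)&(\pi*\lambda)(a)\otimes1&\bigl(\pi*(u*\lambda)\bigr)(a)\\
j_G(g)&1\otimes M_g\otimes1&1\otimes1\otimes M_g\\
s\in G&1\otimes\rho_s\otimes u_s&1\otimes1\otimes\rho_s
\end{array}
\]
So we must move $u$ from the right translations to the left translations. Regard both $L^2(G)\otimes V$ and $V\otimes L^2(G)$ as the completion of $C_c(G,V)$, and define a unitary from the first to the second by
\[
(W\xi)(t)=u_t\xi(t).
\]
Then
\begin{equation}\label{W}
\begin{aligned}
W(\lambda_s\otimes1)&=(u_s\otimes\lambda_s)W,\\
W(M_g\otimes1)&=(1\otimes M_g)W,\\
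W(\rho_s\otimes u_s)&=(1\otimes\rho_s)W.
\end{aligned}
\end{equation}
Indeed, when applied to $\xi$ and evaluated at $t$, both sides of the three equations give, in turn,
\[
u_t\xi(s^{-1}t),\qquad g(t)u_t\xi(t),\qquad \Delta(s)^{1/2}u_{ts}\xi(ts).
\]
Integrating the first equation shows that
\[
\ad(1\otimes W)\bigl((\pi\otimes\lambda)(x)\otimes1\bigr)=\bigl(\pi\otimes(u*\lambda)\bigr)(x)
\]
for elementary tensors $x\in A\otimes C^*(G)$, hence for all multipliers, and in particular for $x=\delta(a)$. Thus in each row of the table $\ad(1\otimes W)$ carries the left entry to the right one.
\end{proof}

\begin{rem}\label{credit}
Up to a flip, the relations \eqref{W} are those in the proof of \cite[Proposition~2.2]{ekq}. There they yield an identity in $M(A\otimes\KK\otimes C^*(G))$, of which Lemma~\ref{absorb} is the Hilbert space version. To turn that identity into an equivariance theorem for $\Phi$, one must go on to verify the cocycle conditions and show that the perturbed map is a coaction. To compare kernels, it is enough that $W$ is unitary.
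\end{rem}

We finish by recovering \cite[Corollary~4.9]{exotic}, which was conjectured in \cite[Conjecture~6.14]{graded} and is also contained in \cite[Theorem~5.1]{BusEch}. Here too Lemma~\ref{absorb} does the work, this time in place of the theory of normalizations. Write $A^E=A/\JJ_\delta(E)$. The \emph{$E$-crossed product} of an action $(B,\alpha)$ is $B\rtimes_{\alpha,E}G=(B\rtimes_\alpha G)^E$.

\begin{cor}
Let $E$ be a large ideal of $B(G)$ and $(A,\delta)$ a maximal coaction. Then $\delta$ descends to a coaction $\delta^E$ on $A^E$ that satisfies $E$-crossed product duality. This applies in particular to the dual coactions on $B\rtimes_{\alpha,E}G$ and on $C^*_E(G)$.
\end{cor}

\begin{proof}
Let $Q:A\to A^E$ be the quotient map, and let $\pi$ be a faithful representation of $A$. By Lemma~\ref{J}, $\pi*u_E=\sigma\circ Q$ for a faithful representation $\sigma$ of $A^E$.

To see that $\delta$ descends, we repeat the argument of \cite[Lemma~3.5]{exotic}. If $a\in\ker Q$ and $f\in B(G)$, then $E\cdot(f\cdot a)=(Ef)\cdot a=\{0\}$, so $Q(f\cdot a)=0$. Applying \eqref{slice} to $\sigma\circ Q$ and a faithful representation of $C^*(G)$, we get $(Q\otimes\id)(\delta(a))=0$. Hence $(Q\otimes\id)\circ\delta=\delta^E\circ Q$ for a homomorphism $\delta^E$. Slicing by $1\in B(G)$ is a left inverse for $\delta^E$, and the other coaction axioms pass to the quotient.

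Now restrict the two representations in Lemma~\ref{absorb}, with $u=u_E$, to $A\rtimes_\delta G$. We find that
\[
x\mapsto(\pi\otimes\id)(x)\otimes1
\quad\text{and}\quad
(\sigma\otimes\id)\circ(Q\times G)
\]
are unitarily equivalent. The first is faithful because $E\ne\{0\}$, so $Q\times G$ is injective. Thus $Q$ is a maximalization with kernel $\JJ_\delta(E)$, and Theorem~\ref{main} applies.

For the last assertion, the dual coaction on a full crossed product is always maximal \cite[Proposition~3.4]{ekq}. When $B=\mathbb C$ the quotient is $C^*_E(G)$: since $f'(f\cdot c)=(f'f)(c)$ for $c\in C^*(G)$ and $f,f'\in B(G)$, we have $\JJ_{\delta_G}(E)=\pann(B(G)E)=\pann E$.
\end{proof}

\end{document}
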